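\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}

\newcommand{\pr}{\mathbb{P}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\gA}{\mathsf{A}}
\newcommand{\gD}{\mathsf{D}}
\newcommand{\gK}{\mathsf{K}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\bl}[1]{\langle #1\rangle}
\newcommand{\res}{\ $\Rightarrow$\ }

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem*{nott}{Notation and terminology}

\title{Classification of log del Pezzo surfaces of index four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all log del Pezzo surfaces of index four over an algebraically closed field of any characteristic. They fall into $162$ mutually exclusive types, each given by explicit blow-ups of the plane or of a Hirzebruch surface. Their non-Gorenstein points form exactly $75$ configurations. The proof builds on the method used by Nakayama in index two and by Fujita and Yasutake in index three.
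\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

By a \emph{log del Pezzo surface} we mean a normal projective surface $S$ with log-terminal singularities and ample anti-canonical divisor. Its \emph{index} is the least $a>0$ for which $aK_S$ is Cartier. Complete classifications have been known for three values of $a$. Index one is classical \cite{HW}. Index two was settled over $\mathbb C$ by Alexeev and Nikulin \cite{AN} by means of K3 surfaces, and in every characteristic by Nakayama \cite{N} by means of adjoint divisors. Fujita and Yasutake \cite{FY} iterated Nakayama's construction and obtained a list of $300$ types in index three.

In index four, the earlier results concern special classes. Fujita \cite{F} found the surfaces with $K_S^2\geq 8$. The toric surfaces were enumerated in \cite{KKN}, and those of Picard number one with a torus action in \cite{HHHS}. Surfaces with a single point $\frac18(1,1)$ are covered by \cite{CP}. For Picard number one in general, see \cite{La,PP}. A full list for any $a\geq4$ was regarded as impractical in \cite[\S1]{F}. We give this list for $a=4$, with no assumption on the Picard number, the singular points or the characteristic.

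\begin{thm}\label{main}
Over an algebraically closed field of arbitrary characteristic, the log del Pezzo surfaces of index four are exactly the surfaces of the $162$ types in Theorems \ref{I}, \ref{II} and \ref{III}. Every type occurs, and no surface belongs to two types.
\end{thm}

A type prescribes a divisor on $\pr^2$ or $\F_n$ and the way in which points on it are blown up. Every choice of points allowed by the type gives a log del Pezzo surface. No generality condition is imposed, so surfaces with Du Val points are included. The symbols in the next statement are defined in Lemma \ref{graph}.

\begin{corollary}\label{basket}
In every characteristic, the non-Gorenstein points of log del Pezzo surfaces of index four form exactly the following $75$ configurations, where $\gK_0$ means no point:
\begin{itemize}
\item $\gA_t(0)$ $(t\leq13)$, \ $2\gA_1(0)$, \ $\gA_1(0)+\gK_1$;
\item $\gA_t(1)+\gK_s$ $(t\leq8,\ 0\leq s\leq1)$, \ $\gA_1(1)+\gK_2$;
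\item $\gA_t(2)+\gK_s$ $(t\leq4,\ 0\leq s\leq2)$, \ $\gA_1(2)+\gK_3$, \ $\gA_t(2)+2\gK_1$ $(t\leq3)$;
\item $\gD_t$ $(t\leq7)$, \ $\gD_1+\gK_t$ $(1\leq t\leq6)$, \ $\gD_2+\gK_1$, \ $\gD_1+\gK_1+\gK_t$ $(t=1,2)$;
\item $2\gD_1+\gK_s+\gK_t$ $(0\leq s\leq t,\ s+t\leq4)$, \ $2\gD_1+\gD_t$ $(t=1,2)$.
\end{itemize}
The values of $K_S^2$ are exactly $1,2,\dots,8$ and $\frac12,\frac32,\dots,\frac{25}2$.
\end{corollary}

We describe the method. Let $M$ be the minimal resolution of $S$ and $L$ the pull-back of $-4K_S$. As in \cite{N,FY}, we contract $(-1)$-curves in increasing order of $L$-degree. We stop at a surface $Z$ which is canonically attached to the pseudo-effective threshold $\tau$ of $tK_M+L$.

Two things keep the classification short. The first is the identity in Lemma \ref{key}, a general form of computations made in \cite[\S6]{FY}. It bounds the blow-ups along each exceptional curve of $M\to S$, and it shows that the curves of discrepancy $-\frac14$ take no part in the later stages of blowing up. The second is that most blow-ups follow the pattern which Nakayama found in index two. We collect these into one final step, called completion, and list only the others. The reduction makes sense in any index, but the local analysis is specific to index four, and we do not treat $a\geq5$.

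Section \ref{prelim} fixes notation for blow-ups and lists the singularities. Section \ref{red} contains the reduction and an existence criterion, and Section \ref{local} the local analysis. Sections \ref{secI}, \ref{secII} and \ref{secIII} treat the cases $\tau\notin\Z$ ($90$ types), $\tau\in\{1,2\}$ ($38$ types) and $\tau=3$ ($34$ types). In Section \ref{struc} we show that the types do not overlap and deduce Corollary \ref{basket}.

\begin{nott}
The ground field is algebraically closed. A curve and its strict transforms have the same name. On $\F_n$ we write $\sigma$ for a section with $\sigma^2=-n$, $\sigma_\infty$ for a section disjoint from it, and $l,l',\dots$ for distinct fibers. On $\pr^2$, the letters $l,l'$ denote distinct lines. The symbol $[n_1,\dots,n_k]$ is a chain of nonsingular rational curves of self-intersections $-n_1,\dots,-n_k$. We abbreviate ``simple normal crossing'' to snc.
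\end{nott}

\section{Preliminaries}\label{prelim}

\subsection{Blow-ups of pairs}

A \emph{pair} is a nonsingular projective rational surface $X$ with a divisor $E_X$. We put $L_X:=-4K_X-E_X$. The \emph{weight} of a curve $C$ is its coefficient in $E_X$, and its \emph{degree} is $L_X\cdot C$. The \emph{neighbors} of $C$ are the other components of $E_X$ which meet $C$. If $C$ has weight $c$, we put $s(C):=(E_X-cC)\cdot C$.

Let $\pi\colon X'\to X$ be the blow-up of a point $Q$, with exceptional curve $\Gamma$, and let $E_X=\pi_*E_{X'}$. We call $Q$ an \emph{$m$-point} if $L_{X'}=\pi^*L_X-m\Gamma$. Equivalently,
\begin{equation}\label{wt}
\text{weight of }\Gamma=\mult_QE_X+m-4 .
\end{equation}
A curve $C$ then \emph{loses} $m\cdot\mult_QC$ of its degree.

By \cite[Proposition 2.9]{N}, a birational morphism of nonsingular surfaces has relatively nef anti-canonical divisor if and only if it is the \emph{elimination} of a zero-dimensional subscheme $\Delta$ which lies locally on a nonsingular curve. The elimination is the minimal resolution of the blow-up of $\Delta$. Over a point where $\Delta$ has length $k$, its exceptional curves form, in order of creation, a chain $\Gamma_1,\dots,\Gamma_k$ of the form $[2,\dots,2,1]$. This applies whenever $L$ is nef on the source and all centers are $m$-points with the same $m>0$.

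\begin{definition}
Let $C$ be a nonsingular curve. The symbol $\bl{C,C';m_1\cdots m_k}$ means $k$ successive blow-ups, the $i$-th center being an $m_i$-point. The first center is the given point of $C\cap C'$, and each later center is the point of $C$ over it. The symbol $\bl{C;m_1\cdots m_k}$ means the same, except that the first center is any point of $C$ lying on no other component of the divisor and on no other exceptional curve. We write $m^j$ for $m$ repeated $j$ times. In a list of such symbols, $\Gamma$ is the last exceptional curve of the preceding symbol.
\end{definition}

\subsection{Rulings}

On a rational surface, a configuration which contracts to a nonsingular rational curve of self-intersection $0$ supports a fiber of a $\pr^1$-fibration. A singular fiber contains either two $(-1)$-curves or one of multiplicity at least two.

\begin{lemma}\label{ruling}
Let $Z\to\pr^1$ be a $\pr^1$-fibration.
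\begin{enumerate}
\item Given a section, there is a contraction over $\pr^1$ onto a Hirzebruch surface which is an isomorphism near that section.
\item Given a nonsingular rational curve $H$ with $H\cdot l=2$, there is such a contraction $Z\to X$ which maps $H$ isomorphically. Then $X$ is $\F_0$ or $\F_1$, and $H\sim-K_X-l$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each singular fiber has a $(-1)$-curve which misses the section, respectively meets $H$ at most once. In (2), the genus formula gives $H\sim2\sigma+(n+1)l$ on $\F_n$, and $0\leq H\cdot\sigma=1-n$.
\end{proof}

From now on $(X,H)$ denotes $\F_0$ or $\F_1$ with an irreducible nonsingular curve $H\sim-K_X-l$. We allow $H\to\pr^1$ to be inseparable.

\subsection{Dual graphs}

Let $S$ be a log del Pezzo surface with $4K_S$ Cartier. Let $\alpha\colon M\to S$ be the minimal resolution, $E:=-4K_{M/S}$ and $L:=-4K_M-E=\alpha^*(-4K_S)$. The index is four if and only if $E$ has a component of odd weight. For a component $C$ of $E$ we put $n(C):=-C^2$, \emph{always computed on $M$}. A curve of weight $1$ is called a \emph{leaf}.

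\begin{lemma}\label{graph}
The weights of the neighbors of a component $C$ of $E$ are as follows.
\[
\begin{array}{c|c|c|c|c|c|c}
\text{weight}&n(C)=2&3&4&5&6&8\\ \hline
1&\{2\}&&&&&\\
2&\{2,2\},\ \{2,1,1\},\ \{3,1\}&\{2\},\ \{1,1\}&\emptyset&&&\\
3&\{3,3\}&\{3,2\}&\{2,2\}&\{3\}&\{2\}&\emptyset
\end{array}
\]
Each connected component of $E$ contains a chain of $t\geq1$ curves of equal weight, its \emph{core}, and is one of the following.
\begin{description}
\item[$\gK_t$] A core of weight $2$. It is $[4]$ or $[3,2,\dots,2,3]$.
\item[$\gD_t$] A core $[3,2,\dots,2]$ of weight $2$, with two leaves on the last curve. Thus $\gD_1=[2,3,2]$.
\item[$\gA_t(i)$] A core of weight $3$, with a \emph{tail} at $i\in\{0,1,2\}$ of its two ends. A tail is a chain $[2,2]$ of weights $2,1$.
\end{description}
\end{lemma}

For instance, $\gA_1(0)=[8]$, $\gA_2(0)=[5,5]$, $\gA_1(1)=[6,2,2]$ and $\gA_1(2)=[2,2,4,2,2]$.

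\begin{proof}
The support of $E$ is an snc forest of nonsingular rational curves \cite[\S4.1]{KM}. For $C$ of weight $c$, the equality $L\cdot C=0$ reads $s(C)=8-(4-c)n(C)$. No connected component consists of $(-2)$-curves only, since its weights would vanish. Solving the equation for $c=1,2,3$ in turn, we obtain the table and three more solutions, with neighbors $\{1,1\}$, $\{1,1,1,1\}$ and $\{2,2,2\}$ respectively. Each of these three forces a component of $(-2)$-curves. So does a chain of weight $2$ with two leaves at both ends. The remaining graphs are those listed.
\end{proof}

\section{Log del Pezzo surfaces and their reductions}\label{red}

\subsection{The reduction}

We use \cite[Proposition 3.4]{FY} with $a=4$. It says that a pair $(M,E)$ comes as above from a non-Gorenstein log del Pezzo surface with $4K_S$ Cartier if and only if the following conditions hold:
\begin{itemize}
\item $E\neq0$ has snc support, and all its components have weight $1$, $2$ or $3$ and degree $0$;
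\item $K_M+L$ is nef and $(K_M+L)\cdot L>0$.
\end{itemize}
Fix such a pair. Since $L^2=-4K_M\cdot L$ and $L^2\equiv K_M\cdot L\pmod 2$, the number $L^2$ is a positive multiple of $8$. A surface dominated by $M$ is made into a pair by pushing $E$ forward. Each component of its divisor loses its whole degree on the way up to $M$.

\begin{proposition}\label{reduction}
There are a unique number $1\leq\tau<4$ and a unique sequence
\[
f\colon M=M_0\to M_1\to\dots\to M_b=Z,\qquad b=\lceil\tau\rceil-1,
\]
such that $M_{i-1}\to M_i$ is a possibly empty composite of blow-ups of $i$-points and $P:=\tau K_Z+L_Z$ is nef and not big. Either $P\equiv0$, or $P\equiv pl$ with $p>0$ for a fiber $l$ of a $\pr^1$-fibration. If $\tau\notin\Z$, then $Z$ is $\pr^2$ or $\F_n$.
\end{proposition}

\begin{proof}
Start with $X=M$, and let $t$ be maximal such that $tK_X+L_X$ is nef. Then $t\geq1$. By the cone theorem, $tK_X+L_X$ vanishes on a $K_X$-negative extremal ray; if $\rho(X)\geq3$, then $t$ is the least degree of a $(-1)$-curve. If $tK_X+L_X$ is big, this ray is spanned by a $(-1)$-curve of degree $t$. We contract it and repeat. The value $t$ does not decrease, and we stop at the first $t=\tau$ for which the divisor is not big. All contracted curves have degree less than $\tau$, because bigness is preserved by push-forward.

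If we go on contracting $P$-trivial $(-1)$-curves, we reach $\pr^2$ or $\F_n$, with $P$ trivial on a line or a fiber. There are no such curves when $\tau\notin\Z$. This proves the assertions on $P$ and $Z$.

Let $Q$ run over the centers of $f$, including the infinitely near ones. If $Q$ is an $m_Q$-point and $e_Q$ is its total exceptional divisor, then
\begin{equation}\label{zar}
\tau K_M+L=f^*P+\sum_Q(\tau-m_Q)e_Q .
\end{equation}
This divisor is pseudo-effective and not big, which determines $\tau$. It also gives $\tau<4$, since $4K_M+L=-E$. Moreover, \eqref{zar} is a Zariski decomposition whose negative part is supported on the whole exceptional locus. So $f$ and the numbers $m_Q=L\cdot e_Q$ are unique.
\end{proof}

Intersecting \eqref{zar} with $L$ gives
\begin{equation}\label{vol}
4(4-\tau)K_S^2=P\cdot L_Z+\sum_Qm_Q(\tau-m_Q).
\end{equation}
We call a curve \emph{inert} if it has degree $0$. Since $L$ is nef, no point of an inert curve is blown up.

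\begin{lemma}\label{key}
For every component $C$ of $E_Z$,
\begin{equation}\label{keyeq}
\tau\,(n(C)-2)=P\cdot C+\sum_Q(\tau-m_Q)\mult_QC .
\end{equation}
For $1\leq i\leq b$, a component $C$ of $E_{M_i}$ with $n(C)=2$ is inert on $M_i$. In particular, leaves are inert on $M_i$.
\end{lemma}

\begin{proof}
Intersect \eqref{zar} with $C$. The same formula holds for $M\to M_i$, with $\tau$ replaced by $t:=\min\{i+1,\tau\}$ and $P$ by $tK_{M_i}+L_{M_i}$. This divisor is nef by construction, and $t>m_Q$ for all centers of $M\to M_i$. So every term vanishes when $n(C)=2$.
\end{proof}

\subsection{Frames and completions}

The next definition is modeled on the fundamental triplets of \cite{N}.

\begin{definition}
Let $Q$ be a point of a pair $(Y,E_Y)$. Assume that $\Supp E_Y$ is, near $Q$, either a nonsingular curve $C$ of weight $c$, or a node $C\cup C'$ of two curves of the same weight $c$. A \emph{completion step} at $Q$ is the elimination, by $(4-c)$-points, of a subscheme $\Delta$ supported at $Q$ such that
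\[
\Delta\subset C,\qquad\text{respectively}\qquad
\deg\Delta=\deg(\Delta\cap C)+\deg(\Delta\cap C').
\]
\end{definition}

In the first case all new curves have weight $0$. In the second case the two summands are $1$ and some $j\geq1$. Then $j$ inert curves of weight $c$ are inserted between $C$ and $C'$, and the last exceptional curve has weight $0$. In both cases $C$ loses $(4-c)\deg(\Delta\cap C)$. By \eqref{wt}, no $m$-point with $m<4-c$ can lie over a completion step.

\begin{definition}
Let $Y\to X$ be a birational morphism of pairs. We call $Y$ a \emph{frame} if $E_Y\neq0$ has snc support, all exceptional curves have non-negative degree, and each component $C$ of $E_Y$ has weight $c\in\{1,2,3\}$ and
\[
\delta(C):=\frac{L_Y\cdot C}{4-c}\in\Z_{\geq0}.
\]
A \emph{completion} of $Y$ consists of completion steps at distinct points, none on an exceptional curve of weight $0$, such that in total $\deg(\Delta\cap C)=\delta(C)$ for every component $C$.
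\end{definition}

Completions always exist: take $\delta(C)$ general points on each $C$.

\begin{proposition}\label{exist}
Let $1\leq\tau<4$, and let $X$ be a pair such that $P_X:=\tau K_X+L_X$ is nef and not big. Let $M$ be a completion of a frame over $X$. Assume that all centers of $M\to X$ satisfy $1\leq m_Q\leq\tau$ and that $P_X\cdot L_X+\sum m_Q(\tau-m_Q)>0$. Then $M$ is the minimal resolution of a log del Pezzo surface $S$ with $4K_S$ Cartier and $E=-4K_{M/S}$. Its invariant is $\tau$, and $Z$ is obtained from $X$ by blowing up the $\tau$-points.
\end{proposition}

\begin{proof}
Formula \eqref{zar} holds for $M\to X$. So $\tau K_M+L$ is non-negative on every non-exceptional curve. By construction $L$ is zero on the components of $E$ and non-negative on the exceptional curves. Hence the identity
\[
(4-\tau)L=4(\tau K_M+L)+\tau E
\]
shows that $L$ is nef. Intersecting it with $L$ gives $L^2>0$, so $(K_M+L)\cdot L=\frac34L^2>0$.

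The divisor $K_M+L$ is a convex combination of $L$ and $\tau K_M+L$, so it is non-negative on non-exceptional curves. It is also non-negative on exceptional curves, since an exceptional $(-1)$-curve has degree $m_Q\geq1$. Thus \cite[Proposition 3.4]{FY} applies. As $L$ is nef, $m_Q$ does not increase on passing to infinitely near points. We may therefore blow up in decreasing order of $m_Q$, and the last assertion follows from the uniqueness in Proposition \ref{reduction}.
\end{proof}

\section{Local properties}\label{local}

Four operations occur repeatedly. The first is applied at a point of one curve, and the others at a node.
\[
\begin{array}{l|c|l|c|c}
\text{operation}&\text{weights}&\text{blow-ups}&\text{loss of }C&\text{loss of }C'\\ \hline
T_j(C),\ j=0,1&3&\bl{C;2^{j+2}}&2j+4&\\
V_j(C,C'),\ j\geq0&3,2&\bl{C',C;2^j1^3}&\min\{j+1,2\}&2j+3\\
R_j(C,C'),\ j\geq0&2,2&\bl{C,C';2^j},\ \bl{\Gamma,C;1^2}&2j+1&2\\
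R_*(C,C')&2,2&\bl{C,C';2},\ R_0(\Gamma,C),\ R_0(\Gamma,C')&4&4
\end{array}
\]
In $R_0$ we read $\Gamma=C'$. In $R_*$, the curve $\Gamma$ is the first exceptional curve both times. We call $C$ the \emph{first} curve and $C'$ the \emph{second}. By \eqref{wt}, the effects are as follows.
\begin{itemize}
\item $T_j$ and $V_j$ attach to $C$ a chain of $j$ curves of weight $3$, followed by a tail.
\item $R_j$ attaches a leaf to $C$, and a chain of $j$ curves of weight $2$ to $C'$.
\item $R_*$ creates a new component $\gD_1$.
\end{itemize}
The last three operations separate $C$ from $C'$. The new components of the divisor are inert, with these exceptions: the last curve of $T_0$ has $\delta=1$, the last curve of $T_1$ has $\delta=2$, and the $j$-th curve of $V_j$ ($j\geq1$) has $\delta=1$.

We return to the situation of Proposition \ref{reduction}.

\begin{lemma}\label{one}
Assume $\tau>1$. Over a point $Q\in M_1$ which is blown up, $M\to M_1$ is one of the following:
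\begin{enumerate}
\item a completion step on curves of weight $3$;
\item $V_0(C,C')$;
\item $R_0(C,C')$, where $C$ becomes the core of a $\gD_1$;
\item $\bl{C',C;1^4}$, where $C$ and $C'$ have weight $2$ and contact of order two. Here $C$ loses $2$ and becomes the $(-3)$-curve of a $\gD_2$, and $C'$ loses $4$.
\end{enumerate}
In each case $C\neq C'$. Hence the components of $E_{M_1}$ are nonsingular, and $\Supp E_{M_1}$ is snc away from the points in $(4)$.
\end{lemma}

\begin{proof}
Let $\Gamma_1,\dots,\Gamma_k$ be the chain over $Q$. The curve $\Gamma_k$ has degree $1$, so it is not in $E$ and $E\cdot\Gamma_k=3$. The other curves satisfy $E\cdot\Gamma_i=0$. Hence they are all in $E$ or all disjoint from $E$. By Lemma \ref{key}, a non-exceptional component which meets the chain has $n\geq3$, and so has weight at least $2$.

If no $\Gamma_i$ is in $E$, then $\Gamma_k$ meets just one component, once, and this component has weight $3$. This is (1). Otherwise $\Gamma_{k-1}$ has weight $3$ or $1$, and we apply Lemma \ref{graph}.

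If the weight is $3$, then each of $\Gamma_1,\dots,\Gamma_{k-1}$ has weight $3$ and two neighbors of weight $3$. This is a completion step at a node.

If the weight is $1$, then $\Gamma_k$ also meets a curve $C'$ of weight $2$, once. For $k=2$, the neighbor $C$ of $\Gamma_1$ has a leaf and $n(C)\geq3$, which gives (3). For $k\geq3$, the neighbors of $\Gamma_{k-2}$ have weights $\{3,1\}$ or $\{2,1,1\}$. In the former case the neighbor of weight $3$ has $n\geq3$, so it is not exceptional. Thus $k=3$, and we have (2). In the latter case the second leaf must be $\Gamma_{k-3}$, which has no other neighbor. Thus $k=4$, and we have (4).

Suppose $C=C'$ in (3) or (4). After contracting the chain, $C$ has self-intersection $2$ and degree $3$, or self-intersection $7$ and degree $6$. Since $L^2\geq8$, both contradict the Hodge index theorem.
\end{proof}

\begin{lemma}\label{two}
Assume $\tau\geq2$, and let $M_1\to X$ consist of blow-ups of $2$-points. Let $Q\in X$ be blown up in $M$. Assume that $\Supp E_X$ is snc at $Q$ and that $Q$ lies on no leaf. If $Q$ is a node of weights $3,2$, assume that the curve of weight $2$ has $n\geq3$. Then, over $Q$, the morphism $M\to X$ is a completion step, or one of $T_j$, $V_j$, $R_j$, $R_*$ followed by completion steps.
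\end{lemma}

If $\tau>2$ and $X=M_2$, the assumptions other than snc hold by Lemma \ref{key}.

\begin{proof}
If there is no $2$-point over $Q$, use Lemma \ref{one}. Otherwise the $2$-points follow a branch $C$ of weight $c$ for $j\geq1$ steps. Any further ones are \emph{free}, that is, they lie only on the last exceptional curve. Let $c'$ be the weight of the other branch $C'$, with $c'=0$ if there is none. Then $\Gamma_i$ has weight $c'+i(c-2)$ for $i\leq j$, and each free step lowers the weight by $2$. The last curve is not inert on $M_1$, so it is not a leaf. Hence a free step can only go from weight $2$ to weight $0$.

Suppose $c'=0$. If $c=2$, we have a completion step. If $c=3$, then $j$ is $2$ or $3$, and $j=3$ gives $T_1$. For $j=2$ there must be a free step. Indeed, $\Gamma_2$ has to lose $2$, and $1$-points could only take $3$ from it. This gives $T_0$ with its completion step.

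A node of weights $3,3$ cannot be a $2$-point. At a node of weights $3,2$, the branch followed has weight $2$, and all $\Gamma_i$ have weight $3$. That branch has $n\geq3$, so it cannot remain a neighbor of $\Gamma_j$. Lemma \ref{one} then gives $V_j$.

At a node of weights $2,2$, a free step gives a completion step. Without one, $\Gamma_j$ must lose $2$ through operations $R_0$, and $\Gamma_1,\dots,\Gamma_{j-1}$ are inert. If $\Gamma_j$ is the second curve once, we get $R_j$, after exchanging $C$ and $C'$ if necessary when $j=1$. If it is the first curve twice, then $j=1$ and we get $R_*$.
\end{proof}

\begin{corollary}\label{parity}
The first curve of an operation $R_j$ becomes the core of a $\gD_1$. If $\tau>2$ and $\Supp E_{M_2}$ is snc, then a curve of weight $2$ and odd degree on $M_2$ is the first curve of some $R_j$ or the second curve of some $V_j$.
\end{corollary}

\begin{proof}
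The first assertion is Lemma \ref{one}(3). All other losses of a curve of weight $2$ are even.
\end{proof}

\begin{lemma}\label{three}
Assume $\tau\geq3$, and let $M_2\to X$ consist of blow-ups of $3$-points. Let $Q\in X$ be a $3$-point near which $\Supp E_X$ is a nonsingular curve $C$. If $C$ has weight $1$, then $M\to X$ is a completion step over $Q$. If $C$ has weight $2$, then $C$ carries $j\leq3$ of the $3$-points over $Q$, and up to completion steps:
\begin{enumerate}
\item if $j=1$, the morphism is $\bl{C;3}$, which attaches a leaf to $C$;
\item if $j=2$, it is $\bl{C;3^2}$ followed either by $\bl{\Gamma;3}$ or by $R_i(\Gamma,C)$ with $i\leq1$;
\item if $j=3$, the neighbor of $C$ over $Q$ on $M_2$ has weight $3$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $c$ be the weight of $C$. Then $\Gamma_i$ has weight $i(c-1)$ for $i\leq j$, and each free step lowers the weight by $1$. The last curve is not a leaf. For $c=1$ there is no free step. For $c=2$ and $j\leq2$, the sequence of weights is $(1,0)$, $(1,2,1,0)$ or $(1,2)$. In the last case $\Gamma_2$ has degree $3$ on $M_2$, and only $R_i(\Gamma_2,C)$ takes an odd amount from it.
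\end{proof}

\subsection*{How to read the lists}

Each entry gives a pair $(X,E_X)$ and the operations which produce a frame $Y$. Curves meet transversally, with no triple points, unless we say otherwise. After the sign $\Rightarrow$ come the non-Gorenstein points and $K_S^2$, the latter computed from \eqref{vol}. We write $\gA(i)$ when the length of the core is left unspecified. A \emph{type} is an entry with fixed discrete parameters. Its \emph{surfaces} arise from all choices of the curves, of the centers and of the completion.

For each entry, the hypotheses of Proposition \ref{exist} are read off from \eqref{wt} and the table of losses, and some weight is odd. So its surfaces have index four and the stated $\tau$. The proofs below establish the converse. For this it suffices to show that $M\to X$ consists of the listed operations and of completion steps. Indeed, the exceptional curves of weight $0$ in our frames cannot carry completion steps: each of them meets only inert components, or has degree $1$ and meets no curve of weight $3$.

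\section{Classification, I: non-integral $\tau$}\label{secI}

\begin{thm}\label{I}
The log del Pezzo surfaces of index four with $\tau\notin\Z$ are those of the following $90$ types. The number in brackets is $\tau$.
\upshape
\begin{description}
\item[{$[\frac32](u,v,w)$}] $(u,v,w\geq0,\ u+v+w\leq2)$ A Hirzebruch surface with sections $A,B$ such that $A\cdot B=w$ and $B^2=u+3v+3w-4$. The divisor $E_X$ is $3A+2B$ plus $u$ fibers of weight $2$ and $v$ fibers of weight $3$. Apply $V_0$ at every node of weights $3,2$.
\res $\gA(u+v+w)+\gK_{u+1}$; $\frac12(3-u-v-w)$.

\item[{$[\frac73]$}] ($7$ types) $\pr^2$, $3l+2l'$; $V_j(l,l')$ with $j\leq2$, and at most one $T_i(l)$, where $i=1$ requires $j=0$.
\res $\gA(1)+\gK_1$; $2$ without $T_i$, and $\gA(2)+\gK_1$; $\frac32$ with $T_i$.

\item[{$[\frac52]_A$}] ($64$ types) A Hirzebruch surface with a section $A$ of weight $3$ and at most two \emph{branches} at distinct points of $A$, chosen with repetition from the table.
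\[
\begin{array}{c|cccccc}
&T_0(A)&T_1(A)&3l&3l,\,T_0(l)&2l,\,V_0(A,l)&2l,\,V_1(A,l)\\ \hline
e&0&0&3&3&2&2\\
\kappa&4&6&3&3&3&4\\
\theta&1/2&1/2&2&5/2&3/2&3/2
\end{array}
\]
The parameters are the branches and $A^2$. With $e,\kappa,\theta$ summed over the branches, we require
\[
\kappa-8\leq A^2\leq2-\tfrac23e .
\]
The case $A^2=0$ with branches $T_0(A)$ and $3l$ is omitted.
\res $\gA(i)$ and one $\gK_1$ for each $V_j$, where $i$ is the number of operations; $\frac92-A^2-\theta$.

\item[{$[\frac52]_B(j)$}] $(0\leq j\leq2)$ $\F_2$, $\sigma+2\sigma_\infty+2l$; $R_j(l,\sigma_\infty)$. \res $\gD_1+\gK_{j+1}$; $\frac32$.

\item[{$[\frac83]$}] $\pr^2$, $2l+2l'$; $R_*(l,l')$. \res $\gD_1+2\gK_1$; $\frac52$.

\item[{$[\frac{10}3]_A$}] $\pr^2$, $2l$; $\bl{l;3}$ at two points. \res $\gD_1$; $\frac72$.

\item[{$[\frac{10}3]_B$}] $\pr^2$, $2l$; $\bl{l;3^2}$, $\bl{\Gamma;3}$. \res $\gD_2$; $\frac72$.

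\item[{$[\frac{10}3]_C(j)$}] $(j=0,1)$ $\pr^2$, $2l$; $\bl{l;3^2}$, $R_j(\Gamma,l)$. \res $\gD_1+\gK_{j+1}$; $\frac92$.

\item[{$[\frac72]$}] $\F_2$, $\sigma+2l$; $\bl{l;3}$. \res $\gD_1$; $\frac92$.
\end{description}
\end{thm}

We prove the theorem in the rest of this section. Either $Z=\pr^2$ and $E_Z\sim(12-3\tau)l$, or $Z=\F_n$ and $E_Z\cdot l=8-2\tau$. By Lemma \ref{key}, a leaf of $E_Z$ is a $P$-trivial $(-2)$-curve on $Z$. So a leaf occurs only if $Z=\F_2$ and $P\equiv0$, and then it is $\sigma$. In that case $\sigma$ meets exactly one other component, once, and this component has weight $2$.

In particular $\tau\neq\frac{11}3$. The values $\tau=\frac43$ and $\frac53$ do not occur either. For these, $L_Z\cdot E_Z$ is three times the number of $1$-points, but it equals $32$ and $35$ respectively.

\subsection{The case $\tau=\frac32$}

Here $Z=M_1=\F_n$ and $E_Z\cdot l=5$. Suppose that $\sigma$ is a leaf. Then $E_Z=\sigma+2D$ with $D\sim2\sigma+5l$ reduced. A component $C\sim i\sigma+jl$ of $D$ has degree $3j$, so $n(C)=j+2$ by \eqref{keyeq}. Hence $j\leq2$, and $D$ consists of a fiber and two sections of class $\sigma+2l$. These sections meet, and both have $n=4$. This contradicts Lemmas \ref{graph} and \ref{one}.

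So $E_Z$ is $3A+2B$ plus $u$ fibers of weight $2$ and $v$ fibers of weight $3$. It is snc by Lemma \ref{one}. Put $w:=A\cdot B$. A fiber of weight $2$ has degree $3$ and must be separated from $A$, so it loses its whole degree through $V_0$. Thus $R_0$ does not occur, and $B$ acquires no leaf. Hence $B$ is not part of a tail, and $V_0$ is applied at all nodes of weights $3,2$.

The curves of weight $3$ form a connected set, and each $V_0$ gives it a tail. So $u+v+w\leq2$. Comparing the degree and the loss of $B$, we get
\[
2B^2+8-2u-3v-3w=3(v+w).
\]
This is $[\frac32](u,v,w)$. For all ten triples, $p=3-\frac32(u+v+w)$ and $\delta(A)=12-4u-6v-4w$ are non-negative.

\subsection{The cases $\tau=\frac73$ and $\frac83$}

Here $Z=M_2=\pr^2$, and we apply Lemma \ref{two}. For $\tau=\frac73$ we have $E_Z=3l+2l'$, and both lines have degree $7$. The node carries $V_j$ with $2j+3\leq7$. Since $l$ has at most two neighbors on $M$, there is at most one $T_i(l)$. The degree of $l$ allows $i=1$ only when $j=0$.

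For $\tau=\frac83$, the divisor $E_Z$ is twice a nonsingular conic or $2l+2l'$. An odd weight can only come from an operation at a node. The operation $R_j$ is impossible, since its first curve could not get a second leaf. This leaves $[\frac83]$.

\subsection{The case $\tau=\frac52$}

Here $Z=M_2=\F_n$, fibers have degree $5$, and $E_Z\cdot l=3$. If $\sigma$ is a leaf, then $E_Z=\sigma+2C$ with a section $C\sim\sigma+3l$, or $E_Z=\sigma+2\sigma_\infty+2l$. The curve $C$ has degree $15$, which contradicts Corollary \ref{parity}. In the second case that corollary gives $[\frac52]_B(j)$.

Otherwise $E_Z$ is $3A$ plus fibers, where $A$ is a section. By Lemma \ref{two}, a fiber of weight $2$ carries $V_0$ or $V_1$, and a fiber of weight $3$ carries no operation or one $T_0$. The only other operations are $T_j(A)$. These are the six branches. Each gives $A$ a neighbor on $M$, so there are at most two.

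The degree of $A$ is $A^2+8-e$. Hence $\delta(A)=A^2+8-\kappa$ and $p=3-e-\frac32A^2$, and the stated inequalities say that both are non-negative. In the omitted case $Z=\F_0$, and exchanging the rulings turns it into the type with the single branch $(3l,T_0(l))$. There remain $11$, $35$ and $18$ types with zero, one and two branches.

\subsection{The cases $\tau=\frac{10}3$ and $\frac72$}

The pair $(Z,E_Z)$ is $(\pr^2,2l)$ or $(\F_2,\sigma+2l)$, and $l$ has degree $10$ or $7$ respectively. On $M_2$ its degree $d$ is therefore $10$, $7$, $4$ or $1$. We apply Lemma \ref{three} and Corollary \ref{parity}.

If $d=10$, there are only completion steps and the index is two. If $d=7$, the only neighbor of $l$ on $M_2$ is a leaf, which is impossible. If $d=1$, an operation $R_0(l,\Gamma)$ is needed, but Lemma \ref{three} allows only $R_i(\Gamma,l)$. So $d=4$. Thus $l$ carries two $3$-points if $\tau=\frac{10}3$, and one if $\tau=\frac72$. Lemma \ref{three} now gives the remaining five types. This proves Theorem \ref{I}.

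\section{Classification, II: $\tau=1$ and $\tau=2$}\label{secII}

Suppose that a fiber $l$ meets horizontal branches $C_1,C_2$ of weight $2$ transversally at two distinct points. The branches will be $\sigma,\sigma_\infty$ in this order, or the two branches of $H$. We say that $l$ is of the form
\begin{itemize}
\item $\Phi_0$ if it has weight $1$ and we apply $\bl{l,C_2;2^2}$;
\item $\Phi_t$ $(t\geq1)$ if it has weight $2$ and we apply $R_0(C_1,l)$ and $R_{t-1}(C_2,l)$.
\end{itemize}
In either case each branch receives one leaf. The form $\Phi_t$ with $t\geq1$ also creates a $\gK_t$.

\begin{thm}\label{II}
The log del Pezzo surfaces of index four with $\tau\in\{1,2\}$ are those of the following $38$ types.
\upshape
\begin{description}
\item[{$[1]_A$}] $\F_8$, $3\sigma+3\sigma_\infty$. \res $2\gA_1(0)$; $1$.
\item[{$[1]_B$}] $\F_5$, $3\sigma+3\sigma_\infty+3l$. \res $\gA_t(0)$ with $3\leq t\leq13$; $\frac12$.
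\item[{$[1]_C$}] $\F_5$, $3\sigma+3C$ with a section $C\sim\sigma+6l$. \res $\gA_2(0)$; $\frac12$.
\item[{$[1]_D$}] $(X,H)$, $3H$. \res $\gA_1(0)$; $\frac12$.

\item[{$[2]_A(s,t)$}] $(0\leq s\leq t,\ s+t\leq4)$ $\F_n$, $2\sigma+2\sigma_\infty$ plus fibers $\Phi_s$ and $\Phi_t$. Here $n-1$ is the number of zeros among $s,t$. \res $2\gD_1+\gK_s+\gK_t$; $1$.
\item[{$[2]_B(t)$}] $(0\leq t\leq6)$ $(X,H)$, $2H$ plus a fiber $\Phi_t$. \res $\gD_1+\gK_t$; $\frac12$.
\item[{$[2]_C$}] $(X,H)$, $2H+l$ with $l$ tangent to $H$; $\bl{H,l;2^2}$. \res $\gD_t$ with $2\leq t\leq7$; $\frac12$.
\item[{$[2]_D$}] $(X,H)$, $2H+2l$ with $l$ tangent to $H$; $\bl{l,H;1^4}$. \res $\gD_2+\gK_1$; $\frac12$.
\item[{$[2]_E(t)$}] $(t=1,2)$ $(X,H)$, $2H+l+l'$ with $l,l'$ tangent to $H$; $\bl{H,l;2^2}$, $R_0(H,\Gamma)$ and $\bl{H,l';2^2}$, $R_{t-1}(H,\Gamma)$. \res $2\gD_1+\gD_t$; $\frac12$.
\item[{$[2]_F(j)$}] $(j=0,1)$ $\F_2$, $2\sigma+2\sigma_\infty+2l$; $R_0(l,\sigma)$, $R_j(l,\sigma_\infty)$. \res $\gD_1+\gK_1+\gK_{j+1}$; $\frac32$.
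\item[{$[2]_G(j)$}] $(0\leq j\leq2)$ $\F_1$, $2\sigma+2\sigma_\infty+3l$; $V_0(l,\sigma)$, $V_j(l,\sigma_\infty)$. \res $\gA(2)+2\gK_1$; $\frac32$.
\item[{$[2]_H(i,t)$}] $(0\leq i\leq2,\ 1\leq t\leq i+1)$ $\pr^2$, $3C$ with a nonsingular conic $C$; $T_1(C)$ at $t-1$ points and $T_0(C)$ at $i-t+1$ points. \res $\gA(i)$; $\frac12(3-i)$.
\item[{$[2]_I(i)$}] $(0\leq i\leq2)$ $\pr^2$, $3l+3l'$; one $T_1$ on each of $i$ of the two lines. \res $\gA(i)$; $\frac12(3-i)$.
\end{description}
\end{thm}

\subsection{The case $\tau=1$}

Here $Z=M$ and $K_M+L\equiv pl$. Since $2p=(K_M+L)\cdot L=\frac34L^2$, the number $p$ is a positive multiple of $3$. Every component of $E$ has $n(C)=2+p\,(C\cdot l)$. So vertical components have $n=2$, and horizontal ones have $n\geq5$ and weight $3$. As $E\cdot l=6$, the horizontal part consists of two sections with $n=8$, two sections with $n=5$, or a bisection with $n=8$. By Lemma \ref{graph}, $E$ is accordingly $2\gA_1(0)$, $\gA_t(0)$ with $t\geq2$, or $\gA_1(0)$.

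Apply Lemma \ref{ruling}. With two sections, the contraction preserves the self-intersection and the neighbors of one of them, so we reach the pair in $[1]_A$, $[1]_B$ or $[1]_C$. With a bisection we reach the pair in $[1]_D$. All centers are $1$-points and all components of $E$ have weight $3$. So the argument for Lemma \ref{one}(1) shows that $M\to X$ consists of completion steps.

\subsection{The case $\tau=2$ with $P\not\equiv0$}

Here $Z=M_1$, $p\geq1$ and $E_Z\cdot l=4$. Horizontal components have $n\geq3$, so they are not leaves. Hence they have weight $2$, and form two sections or one bisection. For such a curve $C$ of degree $d$, formula \eqref{keyeq} reads $2(n(C)-2)=p\,(C\cdot l)+d$. By Lemma \ref{one}, $d\neq1$ when $n(C)=4$. The possibilities for $(n(C),d)$ are therefore
\[
\begin{array}{c|ccc}
&p=1&p=2&p=4\\ \hline
\text{section}&(3,1),\ (4,3)&(3,0),\ (4,2)&(4,0)\\
\text{bisection}&(3,0),\ (4,2)&(4,0)&
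\end{array}
\]
So neither curve in Lemma \ref{one}(4) can be horizontal. Since fibers are snc, $\Supp E_Z$ is snc.

We contract $Z$ to $X$ by Lemma \ref{ruling}. All centers of $Z\to X$ are $2$-points. By Lemma \ref{two}, a fiber of weight $0$ which meets $\Supp E_X$ only at nonsingular points carries only completion steps.

A fiber $l$ of weight $1$ which meets the horizontal part at two points is of the form $\Phi_0$. Indeed, $l$ is inert on $Z$, so it carries two $2$-points. By \eqref{wt} the first is at a node, and it creates a leaf. Two leaves do not meet on $Z$, so the second is their intersection point.

\subsubsection*{A bisection $H$}
Since $E_X\sim-2K_X-pl$, the fibers in $E_X$ have total weight $2-p$. For $p=2$ the index is two. So $E_X=2H+l$. If $l$ is transversal to $H$, we get $[2]_B(0)$.

If $l$ is tangent, then $\bl{H,l;2^2}$ is applied because $\Supp E_Z$ is snc. The last curve $\Gamma$ has weight $2$, degree $2$ and two leaves. This excludes $R_j(\Gamma,H)$ and $R_*$. The table excludes $R_j(H,\Gamma)$, since $n(H)=3$ implies $d=0$. We get $[2]_C$.

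\subsubsection*{Two sections}
Call one of them $\sigma$, and take $Z\to X$ isomorphic near $\sigma$. Then every fiber in $E_X$ is a neighbor of $\sigma$ on $Z$. Suppose first that we can choose $\sigma$ with $n(\sigma)=4$. If $d=0$, then $E_X=2\sigma+2\sigma_\infty$ and the index is two.

If $d=3$, then $\sigma$ has just one node on $Z$, where $V_0(l,\sigma)$ is applied. So $X=\F_1$ and $E_X=2\sigma+2\sigma_\infty+3l$. The curve $\sigma_\infty$ has degree $7$, and Lemma \ref{two} gives $[2]_G(j)$.

If $d=2$, then $\sigma$ has just one node on $Z$, where it is the second curve of $R_0$. By the table, the first curve is not the other section, so it is a fiber $l$ of $X=\F_2$. The fiber $l$ has degree $4$ and needs a second leaf. This gives $[2]_F(j)$.

Now let both sections have $n=3$. Suppose that $\sigma$ has a neighbor of weight $2$ on $M$. Then $d=0$, since only the first curve of $R_0$ can lose exactly $1$. So $p=2$, and the other section also carries no $1$-point. The divisor $E_X$ consists either of two sections meeting once, or of two disjoint sections and a fiber $l$ of weight $2$. In the latter case $l$ stays adjacent to $\sigma$, so it is not the core of a $\gD_1$. Thus no $R_j$ or $R_*$ occurs, and the index is two.

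Hence both sections become cores of $\gD_1$'s. There is no $R_0$ between them, since $d\leq1$. So they are disjoint, and $\sigma$ gets its leaves from two fibers. Each of these has weight $1$, or has weight $2$ and carries $R_0(\sigma,l)$. The section $\sigma_\infty$ must also get a leaf from each of them. So they are of the forms $\Phi_s$ and $\Phi_t$. The condition $n(\sigma)=3$ determines $X$, and $\delta(\sigma_\infty)=4-s-t$. This is $[2]_A(s,t)$.

\subsection{The case $\tau=2$ with $P\equiv0$}

Here $-K_Z$ is nef and big, so $E_Z\sim-2K_Z$ is connected. By \eqref{keyeq}, a component $C$ has degree $2(n(C)-2)$, and $C^2=n(C)-4$ on $Z$. The operation $V_0$ does not occur, since its second curve would have $n=4$ and would have to lose exactly $1$ elsewhere.

\subsubsection*{Weight $3$ occurs}
Then $E_Z$ has the weighted graph of some $\gA_t(i)$, its tails are inert, and $M\to Z$ consists of completion steps. We argue by induction on $i$. We use only that $-K_Z$ is nef and big and that $E_Z\sim-2K_Z$ has this graph, with tails $[2,2]$. Adjunction gives $C^2=4-s(C)$ for each core curve, and hence $K_Z^2=9-3i$. If $i=0$, then $Z=\pr^2$ and the core is a conic or two lines.

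Let $i\geq1$ and $t\geq2$. A core curve carrying a tail is a $(-1)$-curve. Contracting it and its tail undoes a $T_1$ and replaces $(t,i)$ by $(t-1,i-1)$.

Let $i\geq1$ and $t=1$. Every $(-1)$-curve $\gamma$ lies outside $E_Z$ and has $E_Z\cdot\gamma=2$. As $K_Z^2\geq3$, the Hodge index theorem shows that $\gamma$ meets each $(-2)$-curve at most once. So $\gamma$ meets a curve of weight $2$ or joins two leaves. In the latter case $i=2$, and $\gamma$ and the leaves form a full fiber. Since $\rho(Z)=7$, there is another singular fiber, and its $(-1)$-curves miss the leaves. Thus some $\gamma$ always meets a curve of weight $2$. Contracting $\gamma$ and that tail undoes a $T_0$ with its completion step, and lowers $i$. The induction yields $[2]_H(i,t)$ and $[2]_I(i)$.

\subsubsection*{Weight $3$ does not occur}
Some point of $Z$ is blown up, because $L_Z\cdot E_Z>0$. Suppose that Lemma \ref{one}(4) occurs. Then $C$ and $C'$ lose their whole degrees there and have no other neighbors, so $E_Z=2C+2C'$. The curve $C'$ is a fiber and $C$ is a bisection. Lemma \ref{ruling}(2) gives $[2]_D$.

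Otherwise all the operations are $R_0$. A first curve has degree $2$, so it is the first curve at exactly two nodes and has no other node. Call such a curve a \emph{bridge}. Any other component is the second curve at $n(C)-2$ nodes.

Remove the bridges from $E_Z$. On $Z$, each remaining connected component is one of the following:
\begin{itemize}
\item a chain $[0]$ or $[1,2,\dots,2,1]$, which becomes a $\gK_t$;
\item a chain $[1,2,\dots,2]$ with two leaves on the last curve, which becomes a $\gD_t$.
\end{itemize}
Each is a full fiber. They are disjoint, so they belong to one fibration. The bridges are horizontal, and $E_Z\cdot l=4$. So they are two disjoint sections or one bisection.

In a fiber of the second kind, the bridge meets a component of multiplicity two. Hence we have two sections with two fibers of the first kind, or a bisection with one fiber of the first kind, or a bisection with two fibers of the second kind. Contract each of these fibers to one curve, starting from a $(-1)$-curve which meets $\sigma_\infty$ or $H$ and proceeding along the chain. Contract the other fibers as in Lemma \ref{ruling}.

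The first two cases give $[2]_A(s,t)$ and $[2]_B(t)$, with $\delta(\sigma_\infty)=4-s-t$ and $\delta(H)=6-t$. In the third case $E_X=2H+l+l'$ with two tangent fibers, which produce $\gD_s$ and $\gD_t$. The curve $H$ has degree $12$ and loses $(2s+3)+(2t+3)$ on them. So $s+t\leq3$, and we get $[2]_E$. This proves Theorem \ref{II}.

\section{Classification, III: $\tau=3$}\label{secIII}

On $\F_n$ we use three configurations of fibers:
\begin{itemize}
\item $\Psi_1$: two fibers of weight $1$;
\item $\Psi_2$: a fiber $l'$ of weight $2$, with $\bl{l';3}$ at two points;
\item $\Psi_3$: a fiber $l'$ of weight $2$, with $\bl{l';3^2}$, $\bl{\Gamma;3}$.
\end{itemize}
On a curve $C$ of weight $3$, let $U_0$ be $\bl{C;3}$ followed by $V_0(C,\Gamma)$, and let $U_1$ be $\bl{C;3}$ followed by $\bl{\Gamma;3}$. Each attaches a tail to $C$. The curve $C$ loses $4$ and $3$ respectively.

\begin{thm}\label{III}
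The log del Pezzo surfaces of index four with $\tau=3$ are those of the following $34$ types.
\upshape
\begin{description}
\item[{$[3]_A(n,t)$}] $(1\leq n,t\leq3$, or $(n,t)=(0,1))$ $\F_n$, $2\sigma$ plus $\Psi_t$. \res $\gD_t$; $n+\frac32$.
\item[{$[3]_B(t)$}] $(1\leq t\leq3)$ $\F_2$, $2\sigma+2l$ plus $\Psi_t$. \res $\gD_{t+1}$; $\frac32$.
\item[{$[3]_C(n)$}] $(n=0,1)$ $\F_n$, $2\sigma+2l$; $R_*(\sigma,l)$. \res $\gD_1+2\gK_1$; $n+\frac72$.
\item[{$[3]_D(n,j)$}] $(n=1,2;\ j=0,1)$ $\F_n$, $2\sigma+2l$; $\bl{l;3}$, $R_j(l,\sigma)$. \res $\gD_1+\gK_{j+1}$; $n+\frac52$.
\item[{$[3]_E(n,j)$}] $(n\geq1,\ j\geq0,\ n+j\leq2)$ $\F_n$, $2\sigma+2l+l'$; $R_j(\sigma,l)$. \res $\gD_1+\gK_{j+1}$; $n+\frac32$.
\item[{$[3]_F$}] ($12$ types) $\pr^2$, $3l$; $i\leq2$ operations on $l$, chosen with repetition from $T_0,T_1,U_0,U_1$, with total loss at most $9$. \res $\gA(i)$; $\frac12(9-i)-u$, where $u$ is the number of $U_1$'s.
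\end{description}
\end{thm}

Throughout the proof $Z=M_2$.

\subsection{The case $P\not\equiv0$}\label{fib3}

We have $E_Z\cdot l=2$, and no leaf is horizontal. So the horizontal part is a section $\sigma$ of weight $2$. Take $Z\to X$ isomorphic near $\sigma$. Its centers are $3$-points, and they lie on fibers of positive weight. Let $\mu_m$ be the number of $m$-points on $\sigma$. By \eqref{keyeq},
\begin{equation}\label{budget}
2\mu_1+\mu_2=3(n(\sigma)-2)-p,\qquad p\geq1 .
\end{equation}
Thus $n(\sigma)\geq3$ and $\mu_1\leq2$. So no $V_j$ can separate $\sigma$ from a fiber of weight $3$, and there is no such fiber.

A fiber of weight $1$ carries only completion steps. A fiber $l$ of weight $2$ has degree $6$ on $X$, so it carries $\nu\leq2$ of the $3$-points. If $\nu=2$, then $l$ is inert on $Z$, and Lemma \ref{three} gives $\Psi_2$ or $\Psi_3$. If $\nu=1$, Corollary \ref{parity} gives $R_j(l,\sigma)$ with $j\leq1$. If $\nu=0$, then $l$ cannot get two leaves, so $R_j(l,\sigma)$ is excluded. The possibilities are as follows; completion steps can only increase $2\mu_1+\mu_2$.
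\[
\begin{array}{l|c|c}
\text{fiber}&\text{contribution to }2\mu_1+\mu_2&\text{neighbor of $\sigma$ on }M\\ \hline
\text{weight }1&0&\text{leaf}\\
\nu=0,\ R_j(\sigma,l)&j+2&\text{leaf}\\
\nu=0\text{ with no operation, }\Psi_2,\ \Psi_3&0&\text{weight }2\\
\nu=1,\ R_1(l,\sigma)&1&\text{weight }2\\
\nu=1,\ R_0(l,\sigma)&4&\text{none}\\
\nu=0,\ R_*(\sigma,l)&5&\text{none}
\end{array}
\]

If $n(\sigma)=4$, then $\sigma$ has no neighbor on $M$ and \eqref{budget} is at most $5$. We get $[3]_C(n)$ or $[3]_D(n,0)$. If $n(\sigma)=3$, then $\sigma$ has two leaves or one neighbor of weight $2$, and \eqref{budget} is at most $2$. We get $[3]_A(n,t)$, $[3]_D(n,1)$ or $[3]_E(n,0)$. Here we have discarded the cases with no odd weight.

Let $e$ be the total weight of the fibers in $E_X$, and $n:=-\sigma^2$ on $X$. Then $p=n+2-e$, and $\sigma$ has degree $8-2n-e$. The conditions $p\geq1$ and $\delta(\sigma)\geq0$ put $n$ in the stated ranges.

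\subsection{The case $P\equiv0$}

Now $-K_Z$ is nef and big, and $E_Z\sim-K_Z$ is connected. Every leaf has a neighbor of weight $2$, so $E_Z$ differs from its reduced support $D$. Hence
\[
h^1(\mathcal O_D)=h^0(K_Z+D)=h^0(D-E_Z)=0,
\]
and $D$ is an snc tree of nonsingular rational curves. For a component of weight $c$, adjunction gives
\[
(c-1)\,C^2=2-s(C).
\]
In particular a curve of weight $2$ has degree $3(4-s(C))$.

\subsubsection*{Weight $3$ does not occur}
Some curve $C$ of weight $2$ is not inert, so $s(C)\leq3$. The value $s(C)=0$ gives index two, and $s(C)=1$ contradicts Corollary \ref{parity}. If $s(C)=3$, then $C$ has a leaf and one neighbor $C'$ of weight $2$, and $R_j(C,C')$ is applied. Then $C'$ is not inert. Also $s(C')\neq3$, since otherwise $C'$ would be the first curve at the same node. So in any case there is a curve $C$ of weight $2$ with $s(C)=2$. It has $C^2=0$ and is a fiber of a $\pr^1$-fibration.

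Suppose that $C$ has two leaves. They are disjoint sections, and $K_Z^2=4$. Each $(-1)$-curve in a fiber meets exactly one leaf and has multiplicity one. So each singular fiber has a $(-1)$-curve on each leaf, and this remains true after contractions. Contract two such curves on each leaf. We reach $\F_0$, and with respect to the other ruling we have $[3]_A(0,1)$.

Otherwise $C=l$ has one neighbor $\sigma$, a section of weight $2$. Take $Z\to X=\F_n$ isomorphic near $\sigma$. Then $n=s(\sigma)-2\in\{0,1,2\}$, and the fibers other than $l$ have total weight $n$. The fiber $l$ carries no $3$-point. We use the list of fibers in Section \ref{fib3}. For $n=0$, only $R_*$ can produce an odd weight, and we get $[3]_C(0)$. For $n=1$, the section $\sigma$ has degree $3$, and we get $[3]_E(1,j)$. For $n=2$, it is inert, and we get $[3]_B(t)$ or index two.

\subsubsection*{Weight $3$ occurs}
A curve $C$ of weight $3$ has even $s(C)$ and no leaf. So it has an even number of neighbors of weight $3$. Since $D$ is a finite tree, this number is always zero. A neighbor of weight $2$ has $s\geq3$. It is either an inert curve in a tail, or a $(-1)$-curve of degree $3$ with no other neighbor, at which $V_0$ is applied. Thus $E_Z$ consists of $C$ and at most two such branches.

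Contract the branches which are $(-1)$-curves; they account for operations $U_0$. If $u$ tails remain, then $C^2=1-u$ and $K^2=9-3u$. For $u\geq1$ there is a $(-1)$-curve outside the divisor. This is clear for $u=1$. For $u=2$, the curve $C$ and its two neighbors form a full fiber, and $\rho=7$ forces another singular fiber. Such a $(-1)$-curve meets a leaf. Contracting it and that tail undoes a $U_1$ with its completion step.

We end with $(\pr^2,3l)$. By Lemma \ref{two}, the only further operations are $T_0$ and $T_1$ on $l$. Each operation gives $l$ a neighbor on $M$, and $l$ has degree $9$. This is $[3]_F$, and Theorem \ref{III} is proved.

\section{Structure properties}\label{struc}

\begin{proposition}\label{overlap}
Each of the $162$ types occurs in every characteristic, and no surface belongs to two types.
\end{proposition}

\begin{proof}
For existence we only need the pairs $(X,E_X)$. For $[\frac32](u,v,w)$ with $w=0$, take $\{A,B\}=\{\sigma,\sigma_\infty\}$. For $(0,0,1)$ take $X=\F_1$ and $B=\sigma$, and for the other triples take $X=\F_0$. For $H\subset\F_0$, the graph of $x\mapsto x^2+x$ has a transversal fiber, and the graph of $x\mapsto x^2$ has at least two tangent fibers, in every characteristic. The other pairs clearly exist.

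By Propositions \ref{reduction} and \ref{exist}, the surface determines $\tau$, the pair $(Z,E_Z)$ and the morphism $M\to Z$. If $\tau\notin\Z$, then $Z=X$, and these data determine the type once the ruling is fixed. The ruling is ambiguous only if $Z=\F_0$ and $P\equiv0$. For $\tau=\frac32$, the triple $(u,v,w)$ is still determined by the weighted graph of $E_Z$. For $\tau=\frac52$, either $E_Z$ is irreducible or $E_Z=3A+3l$. The only two descriptions exchanged by the symmetry were identified in Theorem \ref{I}.

Let $\tau\in\Z$. The non-Gorenstein points and $K_S^2$ separate the types, with three exceptions.
\begin{itemize}
\item Among $[2]_G(j)$, $[2]_H(i,t)$ and $[2]_I(i)$, we also use the number of components of weight $3$ in $E_Z$. It is $j+1$, $t$ and $i+2$ respectively.
\item In $[3]_F$, the operations $U_j$ are determined by $E_Z$, and the operations $T_j$ by $M\to Z$.
\item In $[3]_D(1,0)$ and $[3]_E(2,0)$, the divisor $P$ defines a fibration. Its horizontal component has $n(\sigma)=4$ and $n(\sigma)=3$ respectively.\qedhere
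\end{itemize}
\end{proof}

Together with Theorems \ref{I}, \ref{II} and \ref{III}, this proves Theorem \ref{main}.

\begin{proof}[Proof of Corollary \ref{basket}]
A completion changes the graph of $E_Y$ only at a node of two core curves $C,C'$ with $\delta(C),\delta(C')>0$. There it lengthens the core by an arbitrary number from $0$ to $\max\{\delta(C),\delta(C')\}$. Each frame in our lists has at most one such node.

In $[1]_B$ the core has length three, and the values of $\delta$ at this node are $(10,2)$. In all other frames with such a node the core has length two. The largest values of $\delta$ there are as follows.
\[
\begin{array}{l|l}
\text{configuration}&\text{types and values of }\delta\\ \hline
\gA(0)&[2]_I(0)\colon(6,6);\quad[\frac52]_A\colon(5,5)\\[2pt]
\gA(1)&[2]_H(1,2)\colon(6,2);\quad[\frac52]_A\colon(5,1),(4,2);\quad[3]_F\colon(3,2)\\[2pt]
\gA(2)&[2]_H(2,2)\colon(2,2);\quad[\frac52]_A\colon(1,1)\\[2pt]
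\gA(1)+\gK_1&[\frac32](0,1,0)\colon(6,2);\quad[\frac73]\colon(5,1);\quad[\frac52]_A\colon(4,1)\\[2pt]
\gA(2)+\gK_1&[\frac32](0,1,1)\colon(2,2);\quad[\frac73]\colon(1,1)\\[2pt]
\gA(2)+\gK_2&[\frac32](1,1,0)\colon(2,2)\\[2pt]
\gA(2)+2\gK_1&[2]_G(1)\colon(1,1)\\[2pt]
\gD&[2]_C\colon(5,1)
\end{array}
\]
This gives the upper bounds in the corollary and all lengths from two up to them. Length one occurs in $[2]_H(i,1)$, $[\frac32](u,0,w)$, $[2]_G(0)$ and $[2]_B(0)$.

In the frames without such a node, a core of weight $3$ has length at most three, except that $[2]_I(2)$ gives $\gA_4(2)$. The configurations $\gA(0)+\gK_1$, $\gA(1)+\gK_2$ and $\gA(2)+\gK_3$ occur only in $[\frac32](u,0,0)$, where the core is $A$ alone. The remaining configurations are displayed in the theorems.

Finally, $[\frac52]_A$ with no branch gives $K_S^2=\frac52,\frac72,\dots,\frac{25}2$, and with the single branch $T_0(A)$ it gives $2,3,\dots,8$. The types $[\frac32]$ give $\frac12$, $1$ and $\frac32$. In all other types $K_S^2\in\frac12\Z$ is at most $8$.
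\end{proof}

\begin{remark}
We record two comparisons with earlier lists, neither of which is used in the proofs. The seven types with $K_S^2\geq8$ all belong to $[\frac52]_A$, and they correspond to the seven types of index four in \cite[Theorem 1.1]{F}. Next, count the surfaces for which the pair and all centers can be chosen invariant under a two-dimensional torus. For $\tau=1,\frac32,2,\frac73,\frac52,\frac83,3,\frac{10}3,\frac72$ one finds $9,8,5,1,52,1,14,1,0$ surfaces. The total is $91$, the number of toric log del Pezzo surfaces of index four found by computer in \cite[Theorem 1.2]{KKN}.
\end{remark}

\end{document}
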